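\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pcf}{\chi_{\rm pcf}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\newpar}[1]{\par\addvspace{\medskipamount}\noindent\textit{#1.}\enspace\ignorespaces}

\title{Proper $h$-conflict-free colourings without the nibble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

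\begin{abstract}
Write $\pcf^h(G)$ for the least number of colours in a proper colouring of $G$ in which each vertex $v$ sees at least $\min\{h,\deg(v)\}$ colours exactly once among its neighbours. Chuet, Dai, Ouyang and Pirot used a R\"odl Nibble to prove that $\pcf^h(G)\le h\Delta+\bigo{h\log\Delta}$ for graphs of maximum degree $\Delta$. We give a short proof of their theorem, for all $h\ge1$ and $\Delta\ge2$ and with a smaller constant. Each vertex draws one uniformly random label, and the graph is then coloured in one greedy pass. A symmetry argument replaces the nibble, and the only result we quote is the symmetric Lov\'asz Local Lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a colouring of the vertices of a graph $G$. A neighbour $u$ of a vertex $v$ is a \emph{witness} of $v$ if no other neighbour of $v$ has the colour $\sigma(u)$. For an integer $h\ge1$, we say that $\sigma$ is \emph{proper $h$-conflict-free}, or \emph{$h$-pcf}, if adjacent vertices have distinct colours and each vertex $v$ has at least $\min\{h,\deg(v)\}$ witnesses. The least number of colours in such a colouring is denoted by $\pcf^h(G)$. The parameter $\pcf\coloneqq\pcf^1$ goes back to Fabrici \emph{et al.} \cite{FLRS}, and much of the work on it has been driven by the following conjecture.

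\begin{conj}[Caro, Petru\v{s}evski, \v{S}krekovski \cite{CPS}]\label{conj:pcf}
Every connected graph $G$ of maximum degree $\Delta\ge3$ satisfies $\pcf(G)\le\Delta+1$.
\end{conj}

Building on an observation of Pach and Tardos \cite{PT}, Cranston and Liu \cite{CL} noted that a greedy algorithm succeeds with $2\Delta+1$ colours, and they lowered this bound to $1.656\Delta$ for large $\Delta$. Kamyczura and Przyby\l o \cite{KP} reached $(1+o(1))\Delta$ when the minimum degree is much larger than $\log\Delta$, and Liu and Reed \cite{LR} proved the bound $\Delta+\bigo{\Delta^{2/3}\log\Delta}$ for all graphs.

For general $h$, the greedy bound is $(h+1)\Delta+1$, and Cho \emph{et al.} \cite{CCKP} saved two colours when $h\le\Delta-2$. The right leading term for fixed $h$ was determined in \cite[Theorem~5 and Corollary~24]{CDOP}.

\begin{thm}[Chuet, Dai, Ouyang, Pirot, 2026]\label{thm:cdop}
Graphs $G$ of maximum degree $\Delta$ satisfy $\pcf^h(G)\le h\Delta+\bigo{h\log\Delta}$. More precisely, if $\Delta\ge28000$ and $1\le h\le\Delta$, then
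\[\pcf^h(G)\le h\Delta+100e(h+5)\log\Delta.\]
\end{thm}

To our knowledge, the case $h=1$ is still the best general bound towards Conjecture~\ref{conj:pcf} for large $\Delta$. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:cdop}. We obtain it in the following slightly stronger form (note that $100e>271$).

\begin{thm}\label{thm:main}
For every integer $h\ge1$ and every graph $G$ of maximum degree $\Delta\ge2$,
\[\pcf^h(G)\le h\Delta+1+\ceil{224(h+1)\log\Delta}.\]
\end{thm}

The proof in \cite{CDOP} begins with a short greedy argument, which uses $h\Delta+1$ colours and leaves each vertex of large degree at most one witness short. Most of the work goes into supplying that witness. This is done by a nibble inspired by \cite{KP}, which builds $\bigo{h\log\Delta}$ new colour classes in successive rounds. Early rounds might use up a neighbourhood, so the procedure has a fail-safe, controlled by a second family of bad events. The rounds also depend on one another, and the analysis calls for a coupling lemma and both of Chernoff's bounds.

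We take two things from \cite{CDOP}: the greedy argument (their Lemma~18), which we reprove, and the idea of extra colours that a vertex may keep only if they clash neither with a neighbour nor with a designated witness of a neighbour. The nibble and all its supporting apparatus are replaced by Lemma~\ref{lem:labels}, an estimate on a single uniformly random labelling.

Colouring at random and erasing conflicts is the classical naive colouring procedure \cite{MR}, which Liu and Reed \cite{LR,LRpeace} have used to create witnesses. Finding a unique colour by counting repetitions is also standard; see e.g.\ \cite{BGKM}. To get by with few colours, D\k{e}bski and Przyby\l o \cite{DP} and Liu and Reed \cite{LR} first select a sparse set of vertices and then colour it, each stage having its own concentration inequality and its own use of the Local Lemma. What we add is the remark that neither stages nor rounds are needed. One may use a palette so large that repetitions are rare, and then discard all but $\bigo{h\log\Delta}$ of its colours: by symmetry, some witness is very likely to survive.

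\subsection{Notation and outline}
Graphs are finite and simple, $N(v)$ is the open neighbourhood of $v$, logarithms are natural, and $[k]\coloneqq\{1,\dots,k\}$. Random variables are written in bold. Section~\ref{sec:proba} contains the Local Lemma and the estimate on random labellings. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}, and Section~\ref{sec:discussion} contains some closing remarks.

\section{Probabilistic tools}\label{sec:proba}

The original form of the Local Lemma \cite{EL} is enough for us.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:lll}
Consider finitely many events, each of which has probability at most $p$ and is mutually independent of a set of all but at most $d$ of the others, where $d\ge1$. If $4pd\le1$, then with positive probability none of them occurs.
\end{lemma}

The next lemma will provide the missing witnesses.

\begin{lemma}\label{lem:labels}
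Let $m,K$ be positive integers with $m\le K/2$, and let $U$ be a subset of a finite linearly ordered set $V$. For each $u\in U$, let $F(u)\subseteq V$ be a set of elements that precede $u$, with $|U|+|F(u)|\le K/4$. Draw a labelling $\btau\colon V\to[K]$ uniformly at random, and call $u\in U$ \emph{clean} if no other element of $U\cup F(u)$ has the label $\btau(u)$. Then
\[\pr{\text{no clean element has its label in $[m]$}}\le\exp\pth{-\frac{m|U|}{4K}}.\]
\end{lemma}

\begin{proof}
Let $B$ be the event in question, $\bY$ the number of clean elements, and $\theta\coloneqq m/K\le1/2$.

Condition on which pairs of elements of $V$ have equal labels. This determines the clean elements. Their labels are distinct, and the conditioning is invariant under permutations of $[K]$, so these labels form a uniformly random $\bY$-subset of $[K]$. Such a subset misses $[m]$ with probability $\binom{K-m}{\bY}/\binom{K}{\bY}\le(1-\theta)^{\bY}$. Hence
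\begin{equation}\label{eq:symmetry}
\pr{B}\le\esp{(1-\theta)^{\bY}}.
\end{equation}

For $u\in U$, let $\bX_u\coloneqq-1$ if the label $\btau(u)$ appears on an element of $U\cup F(u)$ that precedes $u$, and $\bX_u\coloneqq1$ otherwise. Among the elements of $U$ with a given label, only the first can have $\bX_u=1$. So their total contribution to $\sum_{u\in U}\bX_u$ is at most $0$, unless they consist of a single clean element, which contributes $1$. It follows that $\bY\ge\sum_{u\in U}\bX_u$.

Now reveal the labels in order. The value of $\bX_u$ is known as soon as $\btau(u)$ is revealed, and whatever the earlier labels are, it equals $-1$ with probability at most $(|U|+|F(u)|)/K\le1/4$. Taking conditional expectations one factor at a time, we deduce from \eqref{eq:symmetry} that
\[
\pr{B}\le\esp{\prod_{u\in U}(1-\theta)^{\bX_u}}
\le\pth{\frac34(1-\theta)+\frac14\cdot\frac1{1-\theta}}^{|U|}
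\le\pth{1-\frac\theta4}^{|U|}\le e^{-\theta|U|/4},
\]
where the third inequality holds because $1/(1-\theta)\le1+2\theta$.
\end{proof}

\section{The upper bound for \texorpdfstring{$\pcf^h$}{the h-conflict-free chromatic number}}\label{sec:general}

\subsection{Overview of the proof}

The vertices are coloured in order of non-increasing degree. A vertex of small degree designates its first $h$ neighbours as witnesses, and a vertex of large degree designates its first $h-1$. Respecting these choices forbids at most $h\Delta$ colours at each step. We set aside $m=\bigo{h\log\Delta}$ further colours, and give each vertex a random label out of $4(h+1)\Delta$. A vertex takes its label as its colour if that label is at most $m$ and causes no conflict; otherwise it is coloured greedily. Lemma~\ref{lem:labels} and the Local Lemma show that the labels can be chosen so as to give every vertex of large degree one more witness.

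\subsection{The proof}

Suppose that $V(G)$ is linearly ordered, and that for each vertex $v$ we have chosen a (possibly empty) initial segment $\W(v)$ of $N(v)$. For every vertex $u$, we define
\[F(u)\coloneqq\Big\{x\in\bigcup_{v\in N(u)}\big(\{v\}\cup\W(v)\big)\;:\;x\text{ precedes }u\Big\}.\]

\begin{lemma}\label{lem:greedy}
If a colouring $\sigma$ of $G$ satisfies $\sigma(u)\notin\sigma(F(u))$ for every vertex $u$, then $\sigma$ is proper and, for every vertex $v$, all vertices of $\W(v)$ are witnesses of $v$.
\end{lemma}

\begin{proof}
Let $x$ precede $u$. If $x$ and $u$ are adjacent, then $x\in F(u)$. If both lie in $N(v)$ and at least one of them lies in the initial segment $\W(v)$, then $x\in\W(v)$, so again $x\in F(u)$. In both cases $\sigma(x)\ne\sigma(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\coloneqq\ceil{224(h+1)\log\Delta}$, and order $V(G)$ by non-increasing degree.

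If $\Delta\le m$, let $\W(v)$ consist of the first $\min\{h,\deg(v)\}$ neighbours of $v$, for every $v$. Then $|F(u)|\le(h+1)\Delta\le h\Delta+m$ for every $u$, so a greedy colouring with $h\Delta+1+m$ colours satisfies the hypothesis of Lemma~\ref{lem:greedy}, and we are done. From now on we assume that $\Delta>m$; in particular $\Delta\ge2(h+1)\ge4$.

\newpar{The designated witnesses}
As in \cite{CDOP}, call a vertex $v$ \emph{large} if $\deg(v)>\frac{h}{h+1}\Delta$, and \emph{small} otherwise. Let $\W(v)$ consist of the first $\min\{h,\deg(v)\}$ neighbours of $v$ if $v$ is small, and of the first $h-1$ if $v$ is large. Then
\begin{equation}\label{eq:F}
|F(u)|\le h\Delta\quad\text{for every vertex $u$.}
\end{equation}
Indeed, if $u$ is small, then $|F(u)|\le(h+1)\deg(u)\le h\Delta$. If $u$ is large, then each $v\in N(u)$ contributes at most $h$ vertices to $F(u)$, since either $v$ is large and $|\W(v)|=h-1$, or $v$ is small and comes after $u$.

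\newpar{The labels}
Let $K\coloneqq4(h+1)\Delta$, and draw $\btau\colon V(G)\to[K]$ uniformly at random. For a large vertex $v$, let $U_v\coloneqq N(v)\setminus\W(v)$, so that
\[\Delta\ge|U_v|>\frac{h\Delta}{h+1}-(h-1)=\frac\Delta2+(h-1)\pth{\frac{\Delta}{2(h+1)}-1}\ge\frac\Delta2.\]
Let $B_v$ be the event that the following statement fails:
\begin{equation}\label{eq:good}
\text{some $u\in U_v$ has a label in $[m]$ that appears on no other vertex of $U_v\cup F(u)$.}
\end{equation}
We have $m\le K/2$, and $|U_v|+|F(u)|\le K/4$ by \eqref{eq:F}. So Lemma~\ref{lem:labels} gives
\[\pr{B_v}\le\exp\pth{-\frac{m}{32(h+1)}}\le\Delta^{-7}.\]
The event $B_v$ involves only the labels within distance $3$ of $v$. It is therefore mutually independent of the events $B_w$ with $w$ at distance more than $6$ from $v$, which leaves out at most $\Delta^6$ other events. Since $\Delta\ge4$, Lemma~\ref{lem:lll} yields a labelling $\tau$ such that \eqref{eq:good} holds for every large vertex $v$.

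\newpar{The colouring}
Go through the vertices in order, and set
\[
\sigma(u)\coloneqq
\begin{cases}
\tau(u)&\text{if $\tau(u)\le m$ and $\tau(u)\notin\tau(F(u))$;}\\
\text{the least integer $c>m$ with $c\notin\sigma(F(u))$}&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:F}, no colour exceeds $h\Delta+1+m$. A vertex can receive a colour in $[m]$ only if that colour is its label, so $\sigma(u)\notin\sigma(F(u))$ in both cases. By Lemma~\ref{lem:greedy}, $\sigma$ is proper and each $\W(v)$ consists of witnesses of $v$. This settles the small vertices.

Finally, let $v$ be large, and let $u\in U_v$ be given by \eqref{eq:good}. Then $\sigma(u)=\tau(u)\le m$. Since $\W(v)\subseteq F(u)$, no other vertex of $N(v)=U_v\cup\W(v)$ has the label $\tau(u)$, and hence none has the colour $\sigma(u)$. So $\W(v)\cup\{u\}$ is a set of $h$ witnesses of $v$, and $\sigma$ is $h$-pcf.
\end{proof}

\section{Discussion}\label{sec:discussion}

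\subsection{Tightness of the bound}
For each fixed $h$ and infinitely many $\Delta$, a construction of Dai, Ouyang and Pirot \cite{DOP} requires $h\Delta+1$ colours, so the leading term in Theorem~\ref{thm:main} cannot be lowered. It is conjectured in \cite{CDOP} that $h\Delta+1$ colours suffice once $\Delta$ is large in terms of $h$. Our argument does not improve the order of the second term. The factor $h+1$ comes from the size of the sets $F(u)$, and the logarithm is the cost of the Local Lemma. We have not tried to optimise the constant $224$. The paper \cite{CDOP} also proves a separate bound for graphs of large minimum degree, which we do not revisit.

\subsection{Algorithmic aspects}
The events $B_v$ are determined by independent variables, one for each vertex, and each event can be tested in polynomial time. Since $e\Delta^{-7}(\Delta^6+1)\le1$ for $\Delta\ge4$, the resampling algorithm of Moser and Tardos \cite{MT} finds a suitable labelling $\tau$ in expected polynomial time. One greedy pass then produces the colouring of Theorem~\ref{thm:main}.

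\end{document}
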